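# Stochastic control with rainflow fatigue costs: an exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve stochastic control problems in which moving the state causes fatigue, measured by rainflow cycle counting. This cost depends on an unbounded stack of past reversals. For convex running costs and an arbitrary filtration, we prove that the value function is a sum of two-point functions over the open half-cycles. The optimal barriers depend on the stack only through the origin of the half-cycle in progress and on whether it sets a record. On a grid of $N$ levels, exact dynamic programming therefore needs $O(N^2)$ values per exogenous state instead of about $2^{N+1}$. For the tracking of a Brownian motion we construct the unique optimal control. It reflects the error at two barriers which widen with the depth of the cycle and solve an explicit pair of differential equations.

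**MSC2020 subject classification**: 93E20, 90C39, 60G40, 47J40.

## 1. Introduction

The standard measure of fatigue splits a trajectory into cycles by the rainflow method of Matsuishi and Endo [13] (see [1]), and charges each cycle a convex function of its depth. It was designed for mechanical loads. It is now also used for the ageing of batteries, with the state of charge in place of the load [16], [18].

If the cost of a cycle is proportional to its depth, the damage is a multiple of the total variation, and one obtains a problem of singular stochastic control. Since the work of Beneš, Shepp and Witsenhausen [3], Karatzas [8], and Harrison and Taksar [7], such problems are known to be solved by reflection at barriers. Taksar [17] and Karatzas and Wang [9] related these barriers to zero-sum games of stopping.

For nonlinear cycle costs, the price of a move depends on the past. Brokate, Dreßler and Krejčí [4] identified the damage with the variation of a hysteresis operator, whose memory is infinite-dimensional. The control literature has dealt with this memory in several ways.

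- In [2] it is approximated by a finite-dimensional model.
- Xu et al. [18] divide a battery into segments, with one state variable for each range of depths. The segments can be optimised separately if all other costs are linear, but a nonlinear running cost couples them.
- Shi et al. [16] prove that the damage is convex. For a regulation problem with constant penalty prices they give a threshold policy within an additive constant of the optimum, and optimal in a symmetric case.
- Kwon and Zhu [10] describe the use of the exact cost in the search for a policy as an open problem. They apply reinforcement learning to a state that retains three reversals. A numerical controller based on the exact count is also proposed in [15].

We know of no exact solution of a stochastic problem in which a nonlinear running cost is traded against rainflow damage.

In this paper we give such a solution, for arbitrary convex running costs and without any assumption on the law of the noise. Theorem 3.1 shows that the value function is additive over the open half-cycles. Its terms satisfy a closed recursion in two variables, which also yields an optimal policy. This gives an exact polynomial-time algorithm (Corollary 3.2). Additivity also holds in continuous time (Corollary 3.3).

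Our second result extends the classical Brownian follower problem from total variation to every convex cycle cost (Theorem 4.4). The two constant barriers become functions of the depth of the current half-cycle. The proof integrates a family of stopping functionals indexed by the marginal damage.

The additive formula has the shape of the Everett representation of a Preisach operator [5]. What is new is that Bellman's minimisation preserves this shape. The irrelevance of older reversals is reminiscent of the myopia principle of Leahy [11].

As in singular control, we put no bound on the speed of the control. Our model therefore does not contain those of [10] and [16], which have power limits. Section 3.1 shows that additivity can fail under such a limit, and also without convexity.

Section 2 defines the damage and the control problems. Section 3 contains the main result and Section 4 the Brownian problem. Three auxiliary lemmas are proved in the appendix.

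## 2. Setting

### 2.1 Rainflow damage

Fix $R>0$ and let $I=[0,R]$. We write $[x,y]$ for the closed interval with end points $x$ and $y$, in either order. A half-cycle of depth $r$ costs $\Phi(r)$, and a full cycle costs $2\Phi(r)$.

**Assumption 2.1.** The function $\Phi:I\to[0,\infty)$ is convex, nondecreasing and Lipschitz, with $\Phi(0)=0$.

We count cycles as in [1]. A *memory* is a sequence $s=(s_0,\dots,s_k)$ in $I$, $k\ge0$, whose increments alternate in sign and satisfy
$$|s_1-s_0|>|s_2-s_1|>\dots>|s_k-s_{k-1}|>0 .$$
Its *position* is $s_k$, and its consecutive pairs are the *open half-cycles*. A move to $y\neq s_k$ is processed as follows.

1. Append $y$. Remove $s_k$ if $k\geq 1$ and $s_k\in[s_{k-1},y]$.
2. While the last pair is at least as deep as the preceding pair, count the preceding pair. If it is the first pair, count it as a half-cycle and remove its first point. Otherwise count it as a full cycle and remove both of its points.

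The result is a memory $s\oplus y$. We set $s\oplus s_k=s$.

A path $\mathbf x=(x_0,\dots,x_n)$ is processed starting from the memory $(x_0)$. Its *damage* $D(\mathbf x)$ is the cost of everything counted plus the cost of the half-cycles left open. A move from $s$ to $y$ adds to the damage an amount $d(s,y)$ that depends only on $s$ and $y$. A memory, read as a path, is its own memory.

Call $y$ *inner* for $s$ if $k\ge1$ and $y\in[s_{k-1},s_k]$. The counting rule has the following two properties, in which $x=s_k$.

**(R1)** If $y\in[x,z]$, then $(s\oplus y)\oplus z=s\oplus z$ and $d(s,z)=d(s,y)+d(s\oplus y,z)$.

**(R2)** If $y$ is inner for $s$, then $d(s,y)=\Phi(|y-x|)$ and $(s\oplus y)\oplus x=s$. Moreover, every point of $[x,y]$ is inner for both $s$ and $s\oplus y$.

Property (R1) holds because a monotone move removes the same pairs whether or not it is interrupted. For (R2), note that $s\oplus y=(s,y)$ if $y$ lies strictly between $s_{k-1}$ and $s_k$. If $y=s_{k-1}$, then $s\oplus y$ equals $(s_0,\dots,s_{k-1})$ for $k\ge2$ and $(s_1,s_0)$ for $k=1$.

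For $c>0$ let $\rho(c)$ be the largest maximiser of $r\mapsto cr-\Phi(r)$ on $I$. Thus $\rho(c)$ is the depth at which the marginal damage equals $c$. The function $\rho$ is nondecreasing, equals $R$ for large $c$, and satisfies
$$\Phi(r)=\int_0^\infty (r-\rho(c))^+\,dc,\qquad r\in I. \tag{2.1}$$
Define the truncated variation
$$\mathrm{TV}^r(\mathbf x)=\min\Big\{\sum_{i=1}^n|p_i-p_{i-1}|\ :\ p_i\le x_i\le p_i+r\text{ for all } i\Big\}.$$
We think of $[p_i,p_i+r]$ as a window which has to contain the path. The next lemma is essentially known (see [4], [12], [16], [18]). A proof is given in the appendix.

**Lemma 2.2.** *For every path,*
$$D(\mathbf x)=\int_0^\infty \mathrm{TV}^{\rho(c)}(\mathbf x)\,dc. \tag{2.2}$$
*In particular, $D$ is convex and continuous on $I^{n+1}$, and it does not increase when points are deleted. If $x_0=0$, the minimum in $\mathrm{TV}^r$ is attained by*
$$p_0=0,\qquad p_i=\operatorname{med}(x_i-r,\;p_{i-1},\;x_i), \tag{2.3}$$
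*where $\operatorname{med}$ denotes the median.*

### 2.2 The problem in discrete time

Let $(\mathcal F_t)_{t=1}^T$ be any filtration, and write $\mathsf E_t=\mathsf E[\,\cdot\,|\mathcal F_t]$. A control is an adapted $I$-valued process $(\xi_t)_{t=1}^T$, with $\xi_0\in I$ given. We minimise
$$J(\xi)=\mathsf E\sum_{t=1}^T\Big[h_t(\xi_t)+g_t(\xi_t-\xi_{t-1})+\beta_t\big(D(\xi_0,\dots,\xi_t)-D(\xi_0,\dots,\xi_{t-1})\big)\Big].$$

**Assumption 2.3.**

1. Each $h_t$ is an integrable, $\mathcal F_t$-measurable random element of $C(I)$, and is convex.
2. We have $g_t(\delta)=\pi_t^+\delta^++\pi_t^-\delta^-$, where $\pi_t^\pm$ are integrable and $\mathcal F_t$-measurable, with $\pi_t^++\pi_t^-\ge0$.
3. The weights are deterministic, with $\beta_1\ge\dots\ge\beta_T\ge\beta_{T+1}=0$.

The term $g_t$ allows for random purchase and sale prices, and for conversion losses.

For paths $\mathbf x=(x_0,\dots,x_n)$ of any length, set $V_{T+1}=0$ and
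$$V_t(\mathbf x)=\min_{z\in I}\Big\{\beta_t\big(D(\mathbf x,z)-D(\mathbf x)\big)+g_t(z-x_n)+h_t(z)+\mathsf E_tV_{t+1}(\mathbf x,z)\Big\}. \tag{2.4}$$
For each $n$, this is an integrable random element of $C(I^{n+1})$. Conditional expectations are taken in these spaces. They therefore preserve convexity and linear identities for all arguments at once, outside a single null set.

By induction, $V_t(\mathbf x)$ depends only on the memory of $\mathbf x$. By dynamic programming, $V_t(s)$ is the least conditional expected cost from time $t$ on, given the memory $s$. A control that selects a minimiser in (2.4) at each step is optimal.

### 2.3 The problem in continuous time

Let $(\mathcal F_t)_{t\ge0}$ satisfy the usual conditions and let $\alpha>0$. Let $(h_t)$ be a progressively measurable family of convex functions in $C(I)$, with $\mathsf E\int_0^\infty e^{-\alpha t}\|h_t\|_\infty dt<\infty$. A control is an adapted càdlàg $I$-valued process. Given an initial memory $s$, put
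$$D_t(s,\xi)=\sup\big\{D(s,\xi_{t_1},\dots,\xi_{t_n}):\ 0\le t_1<\dots<t_n\le t\big\},$$
$$\mathcal J(s;\xi)=\mathsf E\int_0^\infty e^{-\alpha t}\Big[h_t(\xi_t)+\alpha\big(D_t(s,\xi)-D(s)\big)\Big]dt .$$
The second term is the expected discounted damage, after an integration by parts. Controls need not have finite variation.

Let $\xi^n_t=\xi_{2^{-n}\lfloor 2^n(t\wedge n)\rfloor}$. Then $D_t(s,\xi^n)\le D_t(s,\xi)$, and $\xi^n_t\to\xi_t$ for almost every $t$. Dominated convergence gives
$$\limsup_{n\to\infty}\mathcal J(s;\xi^n)\le \mathcal J(s;\xi). \tag{2.5}$$

## 3. The main result

Put $\Phi_t(\delta)=\beta_t\Phi(|\delta|)+g_t(\delta)$. We define random functions on $I^2$ by backward recursion, starting from $F_{T+1}=B_{T+1}=0$. First let
$$G_t(x,y)=h_t(y)-h_t(x)+\mathsf E_tF_{t+1}(x,y),\qquad A_t(x,y)=h_t(y)+\mathsf E_tB_{t+1}(x,y),$$
$$H_t(x,y)=\min_{z\in[x,y]}\big\{\Phi_t(z-x)+G_t(x,z)\big\},$$
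$$\widehat H_t(x,y)=\min_{z\in I:\ y\in[x,z]}\big\{\Phi_t(z-x)+A_t(x,z)\big\}.$$
Then let
$$F_t(x,y)=G_t(x,y)+H_t(y,x)-H_t(x,y), \tag{3.1}$$
$$B_t(x,y)=\min\big\{\widehat H_t(x,y)-\Phi_t(y-x),\ \ A_t(x,y)+H_t(y,x),\ \ \widehat H_t(y,x)\big\}. \tag{3.2}$$

The barriers are defined as follows. Let $z_t^+(x)$ be the smallest minimiser on $[x,R]$, and $z_t^-(x)$ the largest minimiser on $[0,x]$, of
$$z\mapsto \Phi_t(z-x)+G_t(x,z).$$
Define $\hat z_t^\pm(x)$ in the same way, with $A_t$ in place of $G_t$.

Consider an upward move from the memory $s$ which has reached a level $z\in[s_k,R)$. Its *origin* $m(z)$ is the penultimate entry of $s\oplus z'$, for $z'$ slightly larger than $z$. This is the starting point of the half-cycle that a further rise would prolong or begin. The origin $M(z)$ of a downward move is defined symmetrically.

**Theorem 3.1.** *Let Assumptions 2.1 and 2.3 hold.*

*(a) Almost surely, for every $t$ and every memory $s=(s_0,\dots,s_k)$ with $k\ge1$,*
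$$V_t(s)=B_t(s_0,s_1)+\sum_{j=2}^kF_t(s_{j-1},s_j). \tag{3.3}$$
*Moreover, $\inf_\xi J(\xi)=\mathsf E B_1(\xi_0,\xi_0)$.*

*(b) The following policy is optimal. At time $t$, with memory $s$, raise the position $z$ as long as $z<z_t^+(m(z))$, or lower it as long as $z>z_t^-(M(z))$. Use $\hat z_t^+$ in place of $z_t^+$ when $z\ge\max s$, and $\hat z_t^-$ in place of $z_t^-$ when $z\le\min s$. At most one of the two directions is active.*

*Proof.* Write
$$\overline V_t(s)=h_t(s_k)+\mathsf E_tV_{t+1}(s),\qquad q_s(z)=\beta_t\, d(s,z)+g_t(z-s_k)+\overline V_t(s\oplus z),$$
so that $V_t(s)=\min_I q_s$. We proceed in four steps.

*Step 1: convexity.* By (2.4), $(V_t+\beta_tD)(\mathbf x)$ is the minimum over $z$ of
$$(\beta_t-\beta_{t+1})D(\mathbf x,z)+g_t(z-x_n)+h_t(z)+\mathsf E_t\big[V_{t+1}+\beta_{t+1}D\big](\mathbf x,z).$$
By Lemma 2.2 and backward induction, this expression is jointly convex in $(\mathbf x,z)$, and $V_t+\beta_tD$ is convex. For $\mathbf x=s$, the expression equals $q_s(z)+\beta_tD(s)$. Hence every $q_s$ is convex.

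*Step 2: additivity.* We prove by backward induction that
$$V_t(s\oplus y)=V_t(s)+F_t(s_k,y)\quad\text{whenever $y$ is inner for $s$.} \tag{3.4}$$
This is trivial at time $T+1$. If it holds at time $t+1$, then
$$\overline V_t(s\oplus y)=\overline V_t(s)+G_t(s_k,y)\quad\text{whenever $y$ is inner for $s$.} \tag{3.5}$$

Fix $s$ and an inner point $y$, and put $x=s_k$ and $s'=s\oplus y$. Suppose that $x\le y$, the other case being symmetric. We compare $q_s$ and $q_{s'}$ on three intervals.

If $z\ge y$, the move from $x$ to $z$ passes through $y$. By (R1) and (R2), the memories $s\oplus z$ and $s'\oplus z$ coincide, and
$$q_{s'}(z)=q_s(z)-\Phi_t(y-x). \tag{3.6}$$
If $z\le x$, the move from $y$ to $z$ passes through $x$, where the memory $s$ is restored. Hence
$$q_{s'}(z)=q_s(z)+\Phi_t(x-y). \tag{3.7}$$
If $z\in[x,y]$, then $z$ is inner for both memories. By (R2) and (3.5),
$$\begin{aligned}q_s(z)&=\overline V_t(s)+\Phi_t(z-x)+G_t(x,z),\\ q_{s'}(z)&=\overline V_t(s)+G_t(x,y)+\Phi_t(z-y)+G_t(y,z).\end{aligned} \tag{3.8}$$

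Every continuous convex function $q$ on $I$ satisfies
$$\min_I q=\min_{[x,y]}q+\min_{z\ge y}\big(q(z)-q(y)\big)+\min_{z\le x}\big(q(z)-q(x)\big). \tag{3.9}$$
To check this, consider separately a minimiser lying below $x$, in $[x,y]$, or above $y$. By Step 1, the identity applies to both $q_s$ and $q_{s'}$. By (3.6) and (3.7), its last two terms are the same for these two functions. Therefore (3.8) gives
$$V_t(s')-V_t(s)=\min_{[x,y]}q_{s'}-\min_{[x,y]}q_s=G_t(x,y)+H_t(y,x)-H_t(x,y).$$
This proves (3.4).

*Step 3: the first half-cycle.* We show by backward induction that $B_t(x,y)$ is the value of $V_t$ at the path $(x,y)$. The induction hypothesis gives $\overline V_t(x,y)=A_t(x,y)$. Let $s=(x,y)$ with $x\ne y$. There are three kinds of move.

- If $y\in[x,z]$, then $s\oplus z=(x,z)$ and $q_s(z)=\Phi_t(z-x)-\Phi_t(y-x)+A_t(x,z)$.
- If $z\in[x,y]$, then $q_s(z)=A_t(x,y)+\Phi_t(z-y)+G_t(y,z)$, by (3.5).
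- If $x\in[y,z]$, then $s\oplus z=(y,z)$ and $q_s(z)=\Phi_t(z-y)+A_t(y,z)$.

Minimising over $z$ gives (3.2). For $x=y$, both sides equal $\widehat H_t(x,x)$. Part (a) follows by applying (3.4) to $s_2,\dots,s_k$ in turn.

*Step 4: the policy.* Let $z\in[s_k,R)$, let $m=m(z)$, and let $z'$ be slightly larger than $z$.

If $z<\max s$, then $s\oplus z'=(\tilde s,z')$, where $\tilde s$ is a fixed memory with position $m$ for which $z'$ is inner. By (3.5),
$$q_s(z')=\text{const}+\Phi_t(z'-m)+G_t(m,z').$$
If $z\ge\max s$, then $s\oplus z'=(m,z')$, and the same formula holds with $A_t$ in place of $G_t$.

Both functions on the right are convex on $[m,R]$. Indeed, up to constants they equal $q_{(R,m)}$ and $q_{(m)}$. Thus the right derivative of $q_s$ at $z$ is negative exactly when $z$ lies below the barrier in (b). Downward moves are treated in the same way.

Since $q_s$ is convex, at most one direction is active, and the policy selects the minimiser of $q_s$ nearest to $s_k$. This selection is measurable, so the policy is optimal. $\square$

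The controller must still update the stack along the realised path, but the optimisation never ranges over stacks. This matters because a grid with $N$ levels carries $2^{N+1}-N-2$ memories: every subset with at least two points can be ordered into a memory in exactly two ways.

**Corollary 3.2.** *Restrict the controls and $\xi_0$ to $N$ equally spaced levels, including $0$ and $R$. Then Theorem 3.1 holds with all minima taken over the grid.*

*Suppose also that the filtration is generated by a Markov chain with $S$ states, and that $h_t$ and $\pi_t^\pm$ are functions of its current state. Then the value and all the barriers can be computed exactly in $O(TS^2N^2)$ operations.*

*Proof.* Rescale so that the levels are integers, and replace $\Phi$ and $h_t$ by their piecewise linear interpolants. This leaves the grid problem unchanged and makes $\rho$ integer-valued.

For $\theta\in[0,1)$ put $z^\theta=\lfloor z+\theta\rfloor$. This rounding is monotone, fixes the integers and has mean $z$ over $\theta$. Averaging over $\theta$ therefore reproduces $h_t(z)$, $g_t(z-z')$ and $|p-p'|$. Rounding also preserves the constraint $p\le x\le p+r$ when $r$ is an integer. By (2.2), we obtain $\int_0^1D(\mathbf x^\theta)\,d\theta\le D(\mathbf x)$.

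It follows that, from a memory on the grid, rounding a control does not increase its average cost. So the value functions of the grid problem coincide with $V_t$ at such memories. In particular, $q_s$ is a convex sequence on the grid, and Steps 2–4 apply unchanged.

In the Markov case, each function in the recursion is a table with $SN^2$ entries. The conditional expectations take $O(S^2N^2)$ operations per period. For fixed $x$, the functions $H_t(x,\cdot)$ and $\widehat H_t(x,\cdot)$ are running minima. These minima and the barriers take $O(SN^2)$ operations per period. $\square$

**Corollary 3.3.** *In the setting of Section 2.3, let $v(s)=\inf_\xi\mathcal J(s;\xi)$. There is a function $f$ such that, for every memory with $k\geq1$,*
$$v(s)=v(s_0,s_1)+\sum_{j=2}^kf(s_{j-1},s_j).$$

*Proof.* Let $v^n$ be the value over controls that change only at the times $t_j=j2^{-n}\le n$. This is a problem of Section 2.2 with $g_j=0$ and $\beta_j=e^{-\alpha t_j}$. Its running cost at $t_j$ is the conditional expectation of $\int_{t_j}^{t_{j+1}}e^{-\alpha t}h_t\,dt$, where the last integral extends to infinity.

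By (3.4), for inner $y$ the difference $v^n(s\oplus y)-v^n(s)$ depends only on $(s_k,y)$. By (2.5), $v^n\to v$, so $v$ has the same property. $\square$

### 3.1 On the assumptions of Theorem 3.1

Take $R=4$, $T=1$, $\beta_1=1$, $g_1=0$ and $\Phi(r)=r^2$. Formula (3.3) says that
$$\Delta(M)=V_1(M,1,2)-V_1(M,1)$$
has the same value for $M=3$ and $M=4$. Note that $d(s,\cdot)$ is $8$-Lipschitz.

*Nonconvex running cost.* Let $h_1(z)=\min\{8z,\ 7+8|z-2|\}$. The minimum in (2.4) is attained at $0$ or at $2$. We find $V_1(M,1)=\min\{2M-1,8\}$ and $V_1(M,1,2)=\min\{2M,7\}$. Thus $\Delta(3)=1$ and $\Delta(4)=0$.

*Bounded speed.* Let $h_1(z)=8z$, and allow only moves of size at most $1$. The largest downward move is optimal, so $V_1(M,1)=2M-1$ and $V_1(M,1,2)=9$. Thus $\Delta(3)=4$ and $\Delta(4)=2$.

In both cases additivity fails.

## 4. Tracking a Brownian motion

In the setting of Section 2.3, let $X_t=X_0+\mu t+\sigma W_t$. Here $X_0$ and $\mu$ are constants, $\sigma>0$, and $W$ is an $(\mathcal F_t)$-Brownian motion. We take $h_t(z)=h(X_t-z)$ and the initial memory $(0)$, which we omit from the notation. For example, $\xi$ may be the content of an initially empty storage device that should follow the target $X$.

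**Assumption 4.1.** We have $h\in C^2(\mathbb R)$, $h'(0)=0$, and $0<\lambda\le h''\le\lambda'$ for some constants $\lambda,\lambda'$.

For $L>0$, let $w_L$ solve
$$\tfrac{\sigma^2}{2}w''+\mu w'-\alpha w=0\ \text{ on }[0,L],\qquad w(0)=1,\quad w(L)=-1 .$$
This is the expected discounted payoff from stopping $X$ when it leaves $(0,L)$, with payoff $1$ at the bottom and $-1$ at the top. In particular, $|w_L|\le1$.

Put $\nu=\mu/\sigma^2$ and $\gamma=(\nu^2+2\alpha/\sigma^2)^{1/2}$. The slopes $\kappa_+(L)=-w_L'(L)$ and $\kappa_-(L)=-w_L'(0)$ are
$$\kappa_\pm(L)=\gamma\,\frac{\cosh\gamma L+e^{\mp\nu L}}{\sinh\gamma L}\mp\nu .$$

The barriers $a(c)<0<b(c)$ are obtained from the system
$$\begin{cases}\big(h'(b)-\alpha c\big)\,b'(c)=\dfrac{\sigma^2}{2}\,\kappa_+\big(b-a+\rho(c)\big),\\[8pt] \big(h'(a)+\alpha c\big)\,a'(c)=\dfrac{\sigma^2}{2}\,\kappa_-\big(b-a+\rho(c)\big),\end{cases}\qquad a(0+)=b(0+)=0. \tag{4.1}$$
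The next two lemmas are proved in the appendix.

**Lemma 4.2.** *There are increasing, locally bi-Lipschitz bijections $b$ and $-a$ of $(0,\infty)$ onto itself such that (4.1) holds almost everywhere.*

Fix such a pair.

**Lemma 4.3.** *There are adapted processes $\xi^*$ and $P^c$, $c>0$, continuous on $[0,\infty)$, with the following properties. Here $Z=X-\xi^*$ and $P^c_{0-}=0$.*

1. *The windows $[P^c,P^c+\rho(c)]$ lie in $I$, contain $\xi^*$, and are nested increasingly in $c$.*
2. *We have $\xi^*=P^c+\rho(c)$ on $\{Z>b(c)\}$, and $\xi^*=P^c$ on $\{Z<a(c)\}$.*
3. *Each $P^c$ has locally finite variation. Including the jump at time $0$, the positive part of $dP^c$ is carried by $\{Z\ge b(c)\}$, and the negative part by $\{Z\le a(c)\}$.*

In words, a rising half-cycle of depth $r<R$ is prolonged when the error $Z$ reaches $b(\Phi'(r))$. A falling one is prolonged when the error reaches $a(\Phi'(r))$. When a cycle closes, $r$ jumps to the depth of the enclosing half-cycle and the barrier moves outwards.

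**Theorem 4.4.** *Let Assumptions 2.1 and 4.1 hold. Then $\mathcal J(\xi^*)<\infty$, and every control $\xi$ satisfies*
$$\mathcal J(\xi)\ge\mathcal J(\xi^*)+\frac\lambda2\,\mathsf E\int_0^\infty e^{-\alpha t}(\xi_t-\xi_t^*)^2dt. \tag{4.2}$$
*In particular, $\xi^*$ is the unique optimal control.*

*Proof.* We attach a stopping functional to each marginal cost $c$, integrate over $c$, and then compare controls.

*Step 1: a fixed marginal cost.* Let $c$ be a continuity point of $\rho$, and write $a,b,\rho$ for the values at $c$. Put $L=b-a+\rho$.

The windows are nested and their widths are continuous at $c$, so their end points are continuous at $c$. Apply property 2 at $c'<c$ and let $c'\uparrow c$. This shows that property 2 holds on the closed sets $\{Z\ge b\}$ and $\{Z\le a\}$.

Consider the continuous semimartingale $S^c=X-P^c$. By properties 1 and 2,
$$(S^c-b-\rho)^+=(Z-b)^+,\qquad (a-S^c)^+=(a-Z)^+ .$$
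Define
$$\overline S=S^c-(Z-b)^++(a-Z)^+\in[a,b+\rho],\qquad U^c=w_L(\overline S-a).$$
Then $|U^c|\le1$. Also, $U^c=-1$ on $\{Z\ge b\}$ and $U^c=1$ on $\{Z\le a\}$. Property 3 gives
$$|dP^c|=-U^c\,dP^c\quad\text{on }[0,\infty). \tag{4.3}$$

Let $\ell^{+,c}$ be the right local time of $S^c$ at $b+\rho$, and $\ell^{-,c}$ that of $-S^c$ at $-a$. They are carried by $\{Z=b\}$ and $\{Z=a\}$, respectively. Tanaka's formula [14, Ch. VI] gives
$$d\overline S=\mathbf 1_{\{a\le Z\le b\}}\,dS^c-\tfrac12d\ell^{+,c}+\tfrac12d\ell^{-,c}.$$

Now fix $c_0<c$. The difference $P^c-P^{c_0}$ is constant on each of the sets $\{Z\ge b\}$ and $\{Z\le a\}$. A continuous function of finite variation has no variation on a level set. Hence, on $(0,\infty)$,
$$dP^c=dP^{c_0}\quad\text{on }\{Z\ge b(c)\}\cup\{Z\le a(c)\}. \tag{4.4}$$
The measure $|dP^{c_0}|$ charges at most countably many of the disjoint sets $\{Z=b(c)\}$ and $\{Z=a(c)\}$. By property 3 and Fubini's theorem, for almost every $c$ we therefore have $\mathbf 1_{\{a\le Z\le b\}}dP^c=0$ on $(0,\infty)$, almost surely.

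For such $c$, Itô's formula and the equation for $w_L$ yield
$$d\big(e^{-\alpha t}U^c_t\big)=e^{-\alpha t}\big(d\Lambda^{+,c}_t-d\Lambda^{-,c}_t+\zeta^c_t\,dW_t\big), \tag{4.5}$$
where $\zeta^c$ is bounded and
$$d\Lambda^{+,c}=\alpha\mathbf 1_{\{Z>b\}}dt+\tfrac12\kappa_+(L)\,d\ell^{+,c},\qquad d\Lambda^{-,c}=\alpha\mathbf 1_{\{Z<a\}}dt+\tfrac12\kappa_-(L)\,d\ell^{-,c}.$$

*Step 2: integration over $c$.* We claim that, as measures in $t$,
$$\int_0^\infty d\Lambda^{\pm,c}_t\,dc=\big(h'(Z_t)\big)^\pm dt. \tag{4.6}$$
For $c>c_0$ we have $(Z-b(c))^+=(S^{c_0}-\rho(c_0)-b(c))^+$. Tanaka's formula and (4.4) show that $\ell^{+,c}$ is the local time of $S^{c_0}$ at $\rho(c_0)+b(c)$.

With $y=b(c)$, the first equation in (4.1) reads
$$\tfrac{\sigma^2}{2}\,\kappa_+\,dc=\big(h'(y)-\alpha b^{-1}(y)\big)\,dy .$$
Apply the occupation times formula to $S^{c_0}$, whose quadratic variation is $\sigma^2t$, and let $c_0\downarrow0$. The local time terms contribute
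$$\big(h'(Z_t)-\alpha b^{-1}(Z_t)\big)\mathbf 1_{\{Z_t>0\}}\,dt .$$
The remaining terms contribute $\alpha b^{-1}(Z_t)\mathbf 1_{\{Z_t>0\}}dt$. This proves (4.6) with the plus sign. The minus sign is treated symmetrically.

Put
$$K(c)=\mathsf E\int_0^\infty e^{-\alpha t}\big(d\Lambda^{+,c}_t+d\Lambda^{-,c}_t\big).$$
Since $h'$ has linear growth, (4.6) gives $\int_0^\infty K(c)\,dc<\infty$. Integrating by parts in (4.3), and using (4.5) and $0\le P^c\le R$, we obtain
$$\mathsf E\int_{[0,\infty)}e^{-\alpha t}|dP^c_t|\le R\,K(c).$$
Lemma 2.2 and property 1 give
$$D_t(\xi^*)\le\int_0^\infty\!\!\int_{[0,t]}|dP^c|\,dc. \tag{4.7}$$
Hence $\mathcal J(\xi^*)<\infty$.

*Step 3: comparison.* By (2.5) and dominated convergence, it suffices to prove (4.2) when $\xi$ changes only at finitely many deterministic times. Let $p^c$ be the adapted step process given by (2.3) with $r=\rho(c)$. By Lemma 2.2,
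$$D_t(\xi)=\int_0^\infty\!\!\int_{[0,t]}|dp^c|\,dc. \tag{4.8}$$

Put $\Delta^c=p^c-P^c$. This process is bounded, and $\Delta^c_{0-}=0$. Since $|U^c|\le1$, equation (4.3) implies
$$|dp^c|-|dP^c|\ge-U^c\,d\Delta^c .$$
Multiply by $e^{-\alpha t}$, integrate by parts using (4.5), take expectations, and let the horizon tend to infinity. For almost every $c$ this gives
$$\mathsf E\int_{[0,\infty)}e^{-\alpha t}\big(|dp^c|-|dP^c|\big)\ \ge\ \mathsf E\int_0^\infty e^{-\alpha t}\Delta^c\big(d\Lambda^{+,c}-d\Lambda^{-,c}\big).$$

On the support of $d\Lambda^{+,c}$ we have $P^c=\xi^*-\rho(c)$ and $p^c\ge\xi-\rho(c)$. So $\Delta^c\ge\xi-\xi^*$ there. On the support of $d\Lambda^{-,c}$ we have $P^c=\xi^*$ and $p^c\le\xi$. So $\Delta^c\le\xi-\xi^*$ there. The inequality therefore remains true with $\xi-\xi^*$ in place of $\Delta^c$.

Integrating over $c$ and using (4.6)–(4.8), we find
$$\mathsf E\int_0^\infty\alpha e^{-\alpha t}\big(D_t(\xi)-D_t(\xi^*)\big)dt\ \ge\ \mathsf E\int_0^\infty e^{-\alpha t}(\xi_t-\xi_t^*)\,h'(Z_t)\,dt .$$
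Finally, Assumption 4.1 gives
$$h(X-\xi)-h(Z)\ge-(\xi-\xi^*)\,h'(Z)+\tfrac\lambda2(\xi-\xi^*)^2 .$$
Integrating this inequality and adding it to the previous one proves (4.2). $\square$

**Remark 4.5.** The barriers have an interpretation in terms of stopping games. Put $Y^c=\int_0^cU^{c'}dc'$. Then $|Y^c|\le c$, with $Y^c=-c$ on $\{Z\ge b(c)\}$ and $Y^c=c$ on $\{Z\le a(c)\}$. By (4.5) and (4.6), the process
$$e^{-\alpha t}Y^c_t-\int_0^te^{-\alpha u}h'(Z_u)\,du$$
is a supermartingale while $Z>a(c)$ and a submartingale while $Z<b(c)$. Thus $Y^c$ is the value of the zero-sum stopping game with running payoff $-h'(Z)$ and stopping payoffs $\mp c$. The entry times of $Z$ into $[b(c),\infty)$ and $(-\infty,a(c)]$ form a saddle point. The single game of [9] and [17] is replaced by one game for each marginal damage.

**Remark 4.6.** For $\mu=0$ and $h(z)=z^2$ we may take $a=-b$, and (4.1) becomes
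$$(2b-\alpha c)\,b'(c)=\frac{\alpha}{\gamma}\coth\Big(\gamma\Big(b+\frac{\rho(c)}2\Big)\Big).$$
For $\Phi(r)=Kr$ we have $\rho=0$ on $(0,K)$, and there the equation is solved by $b-\gamma^{-1}\tanh(\gamma b)=\alpha c/2$. At $c=K$ this is the classical barrier of the quadratic follower problem [8].

## A. Appendix

**Proof of Lemma 2.2.** The damage is linear in $\Phi$. By (2.1), it suffices to show that $D=\mathrm{TV}^r$ when $\Phi(u)=(u-r)^+$.

Put $J_i=[x_i-r,x_i]$ and $K_0=J_0$. Let $K_i=K_{i-1}\cap J_i$ if this set is nonempty. Otherwise let $K_i$ consist of the point of $J_i$ nearest to $K_{i-1}$. By induction on $i$, for every real $q$,
$$\min_{p_j\in J_j}\Big\{\sum_{j=1}^i|p_j-p_{j-1}|+|q-p_i|\Big\}=\mathrm{TV}^r(x_0,\dots,x_i)+\operatorname{dist}(q,K_i),$$
and $\mathrm{TV}^r$ increases at step $i$ by $\operatorname{dist}(K_{i-1},J_i)$.

While the range of the path is at most $r$, both $D$ and $\mathrm{TV}^r$ vanish, and $K_i=[\max_{j\le i}x_j-r,\ \min_{j\le i}x_j]$. Afterwards $K_i$ is a single point $p_i$, which follows the median rule in (2.3). If $x_0=0$, the right end point of $K_i$ is $0$ throughout the first phase. This proves the last assertion of the lemma.

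Inserting intermediate points into a monotone move changes neither $D$ nor $\mathrm{TV}^r$. We may therefore let the path move continuously. Once its range exceeds $r$, let $j$ be the last index in its memory with $|s_j-s_{j-1}|>r$. We claim that $s_j$ is the top of the window $[p,p+r]$ if $s_j>s_{j-1}$, and its bottom otherwise. This holds when the range first exceeds $r$, and it is preserved in each of the following situations.

- While the half-cycle in progress has depth at most $r$, the position stays in the window. Neither $p$ nor $D$ changes.
- If that depth grows through $r$, the half-cycle has origin $s_j$, and the position reaches the opposite end of the window.
- While the depth exceeds $r$, the position drags the window. Both $D$ and the variation of $p$ increase by the distance travelled.
- Counting a pair of depth at most $r$ leaves the level $s_j$ unchanged. When a deeper pair is counted, $s_j$ is the current position both before and after the count, and the direction is the same.

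Thus $D$ and $\mathrm{TV}^r$ have the same increments, which proves (2.2).

Finally, $\mathrm{TV}^r$ is convex, Lipschitz on $I^{n+1}$ uniformly in $r$, and does not increase when points are deleted. Since $\mathrm{TV}^R=0$, the integral in (2.2) runs over a bounded interval, and $D$ inherits these properties. $\square$

**Proof of Lemma 4.2.** We have
$$0<\kappa_*:=\gamma-|\nu|\le\kappa_\pm(L)\le C(1+1/L).$$
For $\varepsilon\in(0,1)$, solve (4.1) with the initial values $b(0)=-a(0)=\varepsilon$. Carathéodory's theorem gives a solution as long as it stays bounded and
$$m_+=h'(b)-\alpha c\quad\text{and}\quad m_-=-h'(a)-\alpha c$$
stay positive. On this interval $b$ and $-a$ increase, and
$$(m_\pm^2)'\ge\lambda\sigma^2\kappa_*-2\alpha m_\pm .$$
Hence $m_\pm$ cannot reach zero, and $m_\pm\ge\delta\min\{1,\sqrt c\}$ for some $\delta>0$ independent of $\varepsilon$.

Since $b-a+\rho\ge b$, we have
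$$(b^2)'\le \frac{C'(1+b^2)}{\min\{1,\sqrt c\}},\qquad\text{and so}\qquad 1+b^2\le(1+\varepsilon^2)\,e^{C'(2\sqrt c+c)}. \tag{A.1}$$
The same bound holds for $a$. Thus the solution is global. Also, $m_\pm>0$ implies $b,-a\ge\alpha c/\lambda'$.

It follows that, on compact subsets of $(0,\infty)$, the derivatives $b'$ and $-a'$ are bounded above and away from zero, uniformly in $\varepsilon$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly as $\varepsilon\downarrow0$. The limit solves the integrated equations by dominated convergence. It satisfies $a(0+)=b(0+)=0$ by (A.1), and $b,-a\to\infty$ by the lower bound. $\square$

**Proof of Lemma 4.3.** The construction is an instance of the inversion of a Preisach operator [6]. We give a direct argument.

*Step 1: one update.* Take nested windows $[P^c,P^c+\rho(c)]\subset I$. Define a nondecreasing function $\Gamma:\mathbb R\setminus\{0\}\to I$ by
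$$\Gamma(b(c))=P^c+\rho(c),\qquad \Gamma(a(c))=P^c .$$
Given an input $x$, let $y\in I$ be the point at which the strictly increasing function $y\mapsto y-\Gamma(x-y)$ changes sign. It satisfies, for $u\neq0$,
$$y\ge\Gamma(u)\ \text{ if }u<x-y,\qquad y\le\Gamma(u)\ \text{ if }u>x-y. \tag{A.2}$$
Replace each $P^c$ by $\operatorname{med}(y-\rho(c),P^c,y)$. The new windows are nested, lie in $I$ and contain $y$.

By (A.2), the new window $c$ has top $y$ if $x-y>b(c)$, and it has not moved up if $x-y<b(c)$. The symmetric statements hold for $a(c)$. In particular, $y$ also satisfies (A.2) for the new windows.

*Step 2: stability.* Suppose that two inputs $x,\tilde x$ and two families $P,\tilde P$ differ by at most $\delta$, uniformly in $c$. Let $y,\tilde y$ satisfy the corresponding conditions (A.2). If $y>\tilde y+\delta$, choose $u\ne0$ with $x-y<u<\tilde x-\tilde y$. Then
$$y\le\Gamma(u)\le\tilde\Gamma(u)+\delta\le\tilde y+\delta,$$
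a contradiction. By symmetry, $|y-\tilde y|\le\delta$, and the updated windows also differ by at most $\delta$.

Taking $\delta=0$ shows that (A.2) determines $y$. Hence repeating an input changes nothing. It also follows that consecutive outputs differ by no more than consecutive inputs.

*Step 3: the limit.* Start from $P^c=0$, and apply the update successively to the values of $X$ at the times $j2^{-n}$, $j\ge0$. By Step 2, the resulting step processes are Cauchy, locally uniformly in $t$ and uniformly in $c$. Their jumps after time $0$ tend to zero. The limits $\xi^*$ and $P^c$ are therefore adapted and continuous on $[0,\infty)$.

Properties 1 and 2 pass to the limit. On a compact time interval where $Z<b(c)$, the approximations of $P^c$ are eventually nonincreasing, and hence so is $P^c$. Similarly, $P^c$ is nondecreasing on intervals where $Z>a(c)$. Since $Z$ is continuous and $a(c)<b(c)$, finitely many such intervals cover any bounded time interval. This proves property 3 on $(0,\infty)$. At time $0$ it follows from Step 1. $\square$
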